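\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\ssup}[1]{{\scriptscriptstyle{({#1})}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of the LDP for Brownian intersection measures]
{A short proof of the large deviation principle for Brownian intersection measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J65, 60J55, 60F10}
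\keywords{Intersection measure, large deviations, exponential approximation,
Hausdorff--Young inequality}

\begin{abstract}
Take $p\geq2$ independent Brownian motions in $\R^d$, where $p(d-2)<d$, and keep
them in a bounded domain for a long time. K\"onig and Mukherjee proved a joint
large deviation principle for their intersection measure and their occupation
measures. The difficult step is to show that the product of the smoothed
occupation measures approximates the intersection measure exponentially well.
We prove this in about a page, for all $d$ and $p$ at once, by applying the
Hausdorff--Young inequality to the moment functions of a single motion. The
principle then follows from the Donsker--Varadhan theorem by an extended
contraction principle.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec-intro}

\subsection{The intersection measure}\label{sec-def}
Let $W^{\ssup1},\dots,W^{\ssup p}$ be Brownian motions in $\R^d$ that are
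independent given their starting points. Our standing assumption is
\begin{equation}\label{subcrit}
p\geq2\qquad\text{and}\qquad p(d-2)<d,
\end{equation}
so either $d\leq2$, or $d=3$ and $p=2$. The occupation measure of the $i$-th
motion is $\ell^{\ssup i}_t=\int_0^t\delta_{W^{\ssup i}_s}\,\d s$. For time
horizons $b=(b_1,\dots,b_p)\in(0,\infty)^p$, the \emph{intersection measure}
$\ell_b$ is formally the product of the densities of
$\ell^{\ssup1}_{b_1},\dots,\ell^{\ssup p}_{b_p}$.

These densities do not exist for $d\geq2$, and we use the usual rigorous
definition, due to Geman, Horowitz and Rosen \cite{GHR84}; see also
\cite[Section~2.1]{KM02} and \cite[Section~2.2]{Ch10}. Put
$Q_b=\prod_{i=1}^p[0,b_i]$ and
$\Gamma(s)=(W^{\ssup1}_{s_1}-W^{\ssup i}_{s_i})_{i=2,\dots,p}$ for $s\in Q_b$.
Almost surely there are finite measures $\alpha(z,\cdot)$ on $Q_b$, weakly
continuous in $z\in(\R^d)^{p-1}$, such that
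\begin{equation}\label{occ}
\int_{Q_b}h(s,\Gamma(s))\,\d s=\int\d z\int_{Q_b}h(s,z)\,\alpha(z,\d s)
\qquad\text{for all bounded Borel functions }h.
\end{equation}
Then $\ell_b$ is the image of $\alpha(0,\cdot)$ under $s\mapsto W^{\ssup1}_{s_1}$.

\subsection{Earlier results}
The upper tails of the mass of the intersection measure were found by K\"onig
and M\"orters \cite{KM02} for motions stopped on leaving a domain, and by Chen
for free motions; see \cite{Ch10}. K\"onig and Mukherjee \cite{KM13} obtained a
large deviation principle (LDP) for the measure itself, for motions that stay in
a bounded domain. It was carried over to other Markov processes and to unbounded
domains by Mori \cite{Mo18,Mo23}. Versions for free motions, modulo spatial
shifts, are due to Mukherjee \cite{Mu17} for $(d,p)=(3,2)$ and to Park
\cite{P26} in general. All these LDPs rest on an exponential approximation by
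smoothed measures. This note gives a short proof of that approximation and of
the theorem of \cite{KM13}.

\subsection{Main result}\label{sec-result}
Let $B\subset\R^d$ be bounded, open and connected, and let $\tau_i$ be the exit
time of $W^{\ssup i}$ from $B$. The starting points have an arbitrary joint
distribution on $B^p$. We work with the sub-probability measures
\[
\P^{\ssup b}(\,\cdot\,)=\P\big(\,\cdot\,\cap\{b_i<\tau_i\text{ for }i=1,\dots,p\}\big)
\]
and write $\E^{\ssup b}$ for the corresponding integrals. The spaces $\Mcal(B)$
of finite measures and $\Mcal_1(B)$ of probability measures carry the weak
topology, generated by the integrals $\langle\mu,f\rangle$ of bounded continuous
functions $f\colon B\to\R$. A rate function is called \emph{good} if its level
sets are compact.

\begin{theorem}[{LDP at diverging time, \cite[Theorem~1.1]{KM13}}]\label{thm-main}
Fix $b\in(0,\infty)^p$. Under $\P^{\ssup{tb}}$, as $t\to\infty$, the tuple
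\[
Z_t=\Big(\frac{\ell_{tb}}{t^pb_1\cdots b_p};\,
\frac{\ell^{\ssup1}_{tb_1}}{tb_1},\dots,\frac{\ell^{\ssup p}_{tb_p}}{tb_p}\Big)
\]
satisfies an LDP in $\Mcal(B)\times\Mcal_1(B)^p$ with speed $t$ and good rate
function $I$. Here
\[
I(\mu;\mu_1,\dots,\mu_p)=\frac12\sum_{i=1}^pb_i\|\nabla\psi_i\|_2^2
\]
if $\mu_i(\d x)=\psi_i^2(x)\,\d x$ with $\psi_i\in H^1_0(B)$ for every $i$ and
$\mu(\d x)=\prod_{i=1}^p\psi_i^2(x)\,\d x$. In all other cases $I=\infty$.
\end{theorem}

Projecting onto the first entry gives \cite[Corollary~1.2]{KM13}:

\begin{cor}
Under $\P^{\ssup{tb}}$, the measures $\ell_{tb}/(t^pb_1\cdots b_p)$ satisfy an
LDP in $\Mcal(B)$ with speed $t$ and good rate function
$\mu\mapsto\inf_{\mu_1,\dots,\mu_p}I(\mu;\mu_1,\dots,\mu_p)$.
\end{cor}

In \cite[Section~4]{KM13} an LDP at diverging mass is deduced from this
corollary. We do not revisit that deduction.

Two comments on the formulation are in order. First, we do not need the smooth
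boundary assumed in \cite{KM13}. Connectedness is tacit there and cannot be
dropped, since a motion cannot visit two components of $B$ before it exits.

Second, the wording of the theorem in \cite{KM13} also asks that
$\psi=\prod_i|\psi_i|^{1/p}$ belong to $H^1_0(B)$. This condition is absent from
the proof and the corollary given there, and from \cite{Mo23}. It has to be
omitted, because it would destroy lower semicontinuity. Indeed, take
$0\leq\chi\in C_c^\infty(B)$ with $\|\chi\|_2=1$ and $\chi(a)>0$ for some
$a\in B$. Let $\psi_2=\dots=\psi_p=\chi$, and let $\psi_1$ be the
$L^2$-normalisation of $(\delta+|x_1-a_1|)\chi(x)$. As $\delta\downarrow0$ the
tuples converge and $I$ stays bounded. But $\psi\in H^1_0(B)$ for $\delta>0$ and
not for $\delta=0$, since $|x_1-a_1|^{2/p-2}$ is not integrable near $a$.

\subsection{The idea of the proof}
The $k$-th moment of a test integral against the intersection measure is an
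integral of a product of $p$ moment functions, one for each motion. It is
therefore controlled by their $L^p$-norms. The smoothing error is small only
because of cancellations in each of the $k$ variables. In position space these
are awkward to extract, as neighbouring variables are tied together by singular
transition densities.

In Fourier space, the cancellations are all contained in one multiplier per
variable, so one can take absolute values immediately. What remains is bounded by
a product of $k$ functions of one variable each. The Hausdorff--Young inequality
leads back to $L^p$, and the integrability it requires is exactly
\eqref{subcrit}.

\section{Proof of Theorem~\ref{thm-main}: large deviations for diverging time}
\label{sec-LDP}

After some remarks on the literature, we record the LDP for the occupation
measures in Section~\ref{sec-DV} and introduce the smoothed products in
Section~\ref{sec-smooth}. Section~\ref{sec-completion} derives the theorem from
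the exponential approximation, which is proved in Section~\ref{sec-expo}.

\subsection{Literature remarks on the proof}
The overall plan, which is to smooth each occupation measure and to estimate high
moments of the error, is that of \cite{KM13}. There the moments are treated by an
eigenfunction expansion, several truncations and a count of permutations.
Mori \cite{Mo23} gave a simpler argument, the one closest to ours. It bounds
$L^p$-norms of moment functions in position space, by sorting the time increments
into short and long ones, summing over all such patterns, and separating
variables with the Chapman--Kolmogorov equation. Park \cite{P26} also works in
position space and controls the signs and singularities by Gaussian kernel
estimates. Lemma~\ref{lem-fourier} below replaces all of these steps. In
addition, uniform convergence on level sets replaces the $\Gamma$-convergence of
rate functions used in \cite{KM13}.

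The individual devices in Section~\ref{sec-expo} are not new. The reduction to
$L^p$-norms by independence and H\"older's inequality is familiar from Le Gall's
moment formula; see \cite{Ch10,Mo23}. Ordering the times and passing to partial
sums of the frequencies is the classical Fourier method for the regularity of
intersection local times \cite{R83,GHR84}. For exponential approximations of the
total mass, see \cite{CR05,Ch10}. In \cite[Section~2.1]{KM13} it is remarked that
a Fourier inversion technique of Chen should handle $p=2$, whereas for $p>2$ its
mollifier did not seem to admit an LDP. Our contribution is the observation that,
with the Hausdorff--Young inequality applied to each motion separately, the
Fourier method handles the product mollifier, signed test functions and every
$p$, directly at a fixed time.

Apart from the definition of $\ell_b$, we quote four results: the
Donsker--Varadhan theorem, the extended contraction principle, the
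Rellich--Kondrachov theorem and the Hausdorff--Young inequality. Each is stated
where it is used, and none concerns intersections.

\subsection{Large deviations for the occupation measures}\label{sec-DV}
For $\mu\in\Mcal_1(B)$, let $D(\mu)=\frac12\|\nabla\psi\|_2^2$ if
$\mu(\d x)=\psi^2(x)\,\d x$ with $\psi\in H^1_0(B)$, and $D(\mu)=\infty$
otherwise. The Donsker--Varadhan theorem \cite{DV75,G77} says that $D$ is a good
rate function and that, for one motion started at $x$, open $G$ and closed $F$,
\begin{equation}\label{DV}
\begin{aligned}
\liminf_{t\to\infty}\frac1t\log\P_x\big(\tfrac1t\ell^{\ssup1}_t\in G,\ t<\tau_1\big)
&\geq-\inf_GD\qquad\text{for every }x\in B,\\
\limsup_{t\to\infty}\frac1t\log\sup_{x\in B}
\P_x\big(\tfrac1t\ell^{\ssup1}_t\in F,\ t<\tau_1\big)&\leq-\inf_FD.
\end{aligned}
\end{equation}
For this form see \cite[Section~6.4]{FOT11} and \cite{T11}. It holds for
irreducible symmetric strong Feller processes with a tight resolvent, in
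particular for Brownian motion killed outside a bounded domain. Passing to $p$
motions is routine; we give the details because the starting points may be
dependent.

\begin{lemma}[LDP for the occupation measures]\label{lem-DV}
Under $\P^{\ssup{tb}}$, the tuple
$Y_t=(\frac1{tb_i}\ell^{\ssup i}_{tb_i})_{i=1,\dots,p}$ satisfies an LDP in
$\Mcal_1(B)^p$ with speed $t$ and good rate function
$D_b(\mu_1,\dots,\mu_p)=\sum_ib_iD(\mu_i)$.
\end{lemma}

\begin{proof}
Call a product of $p$ subsets of $\Mcal_1(B)$ a box. Condition on the starting
points, multiply the bounds \eqref{DV} and integrate, using Fatou's lemma for the
lower one. This gives the lower bound for open boxes, hence for all open sets,
and the upper bound for closed boxes.

Now let $F$ be closed and $a<\inf_FD_b$. The box $K=\prod_i\{b_iD\leq a\}$ is
compact and contains the closed set $\{D_b\leq a\}$, so $D_b$ is good. Cover $K$
by finitely many open boxes, each with closure inside $F^{\rm c}$ or inside
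$\{D_b>a\}$. Their union contains an open box $\prod_iO_i$ with
$O_i\supset\{b_iD\leq a\}$, and $D_b>a$ on each of the closed boxes
$\{\mu_i\notin O_i\}$. So $F$ is covered by finitely many closed boxes on which
$D_b>a$, and the upper bound follows.
\end{proof}

\subsection{Smoothed products}\label{sec-smooth}
Let $(f_n)_{n\in\N}$ be dense in the unit ball of $C(\overline B)$. By the
portmanteau theorem, the weak topology of $\Mcal(B)$ is induced by the metric
\[
\rho(\mu,\nu)=\sum_{n\in\N}2^{-n}|\langle\mu-\nu,f_n\rangle|.
\]
On product spaces we use the sum of the distances. Fix a continuous probability
density $\varphi$ supported in the unit ball of $\R^d$, and put
$\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. Define maps
$\Phi_\eps,\Phi\colon\Mcal_1(B)^p\to\Mcal(B)$ by
\[
\Phi_\eps(\mu_1,\dots,\mu_p)=\prod_{i=1}^p(\varphi_\eps\star\mu_i)(y)\,\d y,
\qquad
\Phi(\mu_1,\dots,\mu_p)=\prod_{i=1}^p\frac{\d\mu_i}{\d y}(y)\,\d y
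\qquad\text{on }B.
\]
The second formula is used on $\{D_b<\infty\}$; elsewhere we set $\Phi=0$.

\begin{lemma}[Convergence on level sets]\label{lem-level}
Each $\Phi_\eps$ is continuous, and $\Phi$ is well defined and Borel measurable.
As $\eps\downarrow0$, $\Phi_\eps\to\Phi$ uniformly on every level set of $D_b$.
\end{lemma}

\begin{proof}
Along a weakly convergent sequence of probability measures, the convolutions with
$\varphi_\eps$ converge pointwise and boundedly. Hence $\Phi_\eps$ is continuous.

By the Rellich--Kondrachov theorem, $H^1_0(B)$ embeds compactly into $L^{2p}(B)$
when $p(d-2)<d$. So the densities $g_i=\psi_i^2$ arising from a level set of
$D_b$, extended by zero, form a relatively compact subset of $L^p(\R^d)$. In
particular $\prod_ig_i$ is integrable. Convolution with $\varphi_\eps$ is a
contraction of $L^p(\R^d)$ and tends strongly to the identity, hence uniformly on
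that subset. By H\"older's inequality,
\[
\Big\|\prod_i\varphi_\eps\star g_i-\prod_ig_i\Big\|_1
\leq\sum_i\|\varphi_\eps\star g_i-g_i\|_p\prod_{j\neq i}\|g_j\|_p\longrightarrow0
\]
uniformly on the level set, and the left side dominates $\rho(\Phi_\eps,\Phi)$.
Finally, $\Phi$ is Borel because on the Borel set $\{D_b<\infty\}$ it is a
pointwise limit of continuous maps.
\end{proof}

\subsection{Completion of the proof}\label{sec-completion}
Let $\ell_{\eps,b}$ be the measure on $B$ with density
$\prod_i\varphi_\eps\star\ell^{\ssup i}_{b_i}$, and write $|b|=b_1+\dots+b_p$.

\begin{prop}[Exponential approximation]\label{prop-expo}
There are $\theta,C\in(0,\infty)$, depending only on $d$ and $p$, such that for
all $b\in(0,\infty)^p$, all $\eps>0$, all even $k\in\N$ and all bounded
continuous $f\colon B\to\R$,
\[
\E^{\ssup b}\big[|\langle\ell_b-\ell_{\eps,b},f\rangle|^k\big]
\leq\e^{|b|}\,k!^p\,\big(C\|f\|_\infty\eps^\theta\big)^k.
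\]
\end{prop}

We combine this with the extended contraction principle
\cite[Theorem~4.2.23]{DZ98}, which reads as follows. Suppose that, under
probability measures $\Q_t$, the variables $Y_t$ satisfy an LDP with speed $t$
and good rate function $J$. Let $\Psi_n$ be continuous maps into a separable
metric space that converge to a measurable map $\Psi$ uniformly on each level set
of $J$. Suppose that the variables $Z_t$ satisfy
\begin{equation}\label{good}
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\log
\Q_t\big({\rm dist}(Z_t,\Psi_n(Y_t))>\delta\big)=-\infty
\qquad\text{for every }\delta>0.
\end{equation}
Then $Z_t$ satisfies an LDP with good rate function
$z\mapsto\inf\{J(y)\colon\Psi(y)=z\}$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Note that $\ell_{\eps,tb}=t^pb_1\cdots b_p\,\Phi_\eps(Y_t)$ under
$\P^{\ssup{tb}}$. So the distance between $Z_t$ and $(\Phi_\eps(Y_t);Y_t)$ is
\[
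R_{\eps,t}=\frac1{t^pb_1\cdots b_p}\sum_{n\in\N}2^{-n}
|\langle\ell_{tb}-\ell_{\eps,tb},f_n\rangle|.
\]
For $t\geq2$ pick an even $k\in[t,2t]$. Minkowski's inequality,
Proposition~\ref{prop-expo} and $k!\leq k^k$ give
\[
\E^{\ssup{tb}}[R_{\eps,t}^k]^{1/k}
\leq\frac{\e^{t|b|/k}\,k^p\,C\eps^\theta}{t^pb_1\cdots b_p}\leq C_b\,\eps^\theta,
\qquad\text{where }C_b=\frac{2^p\e^{|b|}C}{b_1\cdots b_p}.
\]
By Markov's inequality,
\begin{equation}\label{tail}
\P^{\ssup{tb}}(R_{\eps,t}>\delta)\leq(C_b\,\eps^\theta/\delta)^t
\qquad\text{whenever }C_b\,\eps^\theta\leq\delta.
\end{equation}

By Lemma~\ref{lem-DV}, the total mass of $\P^{\ssup{tb}}$ is
$\e^{-t\lambda+o(t)}$ with $\lambda=\min D_b<\infty$. Let $\Q_t$ be the
normalisation of $\P^{\ssup{tb}}$. Under $\Q_t$, the tuple $Y_t$ satisfies an LDP
with good rate function $J=D_b-\lambda$. Put $\Psi_n(y)=(\Phi_{1/n}(y);y)$ and
$\Psi(y)=(\Phi(y);y)$. These maps have the required properties by
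Lemma~\ref{lem-level}, and \eqref{tail} implies \eqref{good}. Hence $Z_t$
satisfies an LDP under $\Q_t$. Its good rate function at $(\mu;y)$ equals
$D_b(y)-\lambda$ if $\mu=\Phi(y)$, and $\infty$ otherwise. This is $I-\lambda$.
Undoing the normalisation proves the theorem.
\end{proof}

\section{Proof of Proposition~\ref{prop-expo}: exponential approximation}
\label{sec-expo}

Let $q=p/(p-1)\in(1,2]$. Condition \eqref{subcrit} says that $2q>d$. We can
therefore fix $\theta\in(0,1)$ with $(2-2\theta)q>d$, and then
\[
C_0=\|w\|_{L^q(\R^d)}<\infty,\qquad\text{where}\qquad
w(\eta)=\frac{(1+|\eta|)^{2\theta}}{1+|\eta|^2/2}.
\]
We write $\widehat m(\xi)=\int\e^{\ii\xi\cdot y}m(y)\,\d y$. With this
convention, the Hausdorff--Young inequality for the inverse transform gives, for
$m\in L^1(\R^n)$,
\begin{equation}\label{HY}
\|m\|_p\leq(2\pi)^{-n/q}\|\widehat m\|_q\leq\|\widehat m\|_q.
\end{equation}

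\subsection{Moment functions of one motion}

\begin{lemma}[Fourier bound]\label{lem-fourier}
Let $\kappa\colon\R^d\to\R$ be continuous with compact support, and suppose that
$|\widehat\kappa(\xi)|\leq A(1+|\xi|)^\theta$ for all $\xi$. Let $W$ be a
Brownian motion started at $x\in\R^d$. Then, for all $t>0$ and $k\in\N$,
\[
m(y_1,\dots,y_k)=\E_x\Big[\prod_{j=1}^k\int_0^t\kappa(y_j-W_s)\,\d s\Big]
\qquad\text{satisfies}\qquad
\|m\|_{L^p(\R^{dk})}\leq\e^t\,k!\,(C_0A)^k.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $m$ is integrable and
\[
\widehat m(\xi_1,\dots,\xi_k)=\prod_{j=1}^k\widehat\kappa(\xi_j)
\int_{[0,t]^k}\E_x\Big[\e^{\ii\sum_j\xi_j\cdot W_{s_j}}\Big]\,\d s.
\]
Let $T(\xi)$ be the same expression with the integral restricted to
$s_1<\dots<s_k$. Then $\widehat m$ is the sum of the $k!$ functions obtained from
$T$ by permuting its arguments. So \eqref{HY} gives $\|m\|_p\leq k!\,\|T\|_q$.

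Put $\eta_j=\xi_j+\dots+\xi_k$ and $r_j=s_j-s_{j-1}$, with $\eta_{k+1}=0$ and
$s_0=0$. Then
$\sum_j\xi_j\cdot W_{s_j}=\eta_1\cdot x+\sum_j\eta_j\cdot(W_{s_j}-W_{s_{j-1}})$,
so the expectation has modulus $\prod_j\e^{-r_j|\eta_j|^2/2}$. Since
$1\leq\e^{t-\sum_jr_j}$ on the domain of integration, the time integral in $T$
has modulus at most
\[
\e^t\prod_{j=1}^k\int_0^\infty\e^{-r(1+|\eta_j|^2/2)}\,\d r
=\e^t\prod_{j=1}^k\frac1{1+|\eta_j|^2/2}.
\]
Moreover $\xi_j=\eta_j-\eta_{j+1}$, so
$1+|\xi_j|\leq(1+|\eta_j|)(1+|\eta_{j+1}|)$ and hence
$\prod_j|\widehat\kappa(\xi_j)|\leq A^k\prod_j(1+|\eta_j|)^{2\theta}$. Together,
\[
|T(\xi)|\leq\e^tA^k\prod_{j=1}^kw(\eta_j).
\]
The map $\xi\mapsto\eta$ has Jacobian one. Therefore
$\|T\|_q\leq\e^t(C_0A)^k$.
\end{proof}

\subsection{Moments of the smoothing error}

\begin{proof}[Proof of Proposition~\ref{prop-expo}]
Extend $f$ by zero outside $B$. The first two steps concern the free motions
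under $\P$.

\smallskip
\noindent\textbf{Step 1: Products of $p$ convolutions.}
Let $\kappa_1,\dots,\kappa_p$ be as in Lemma~\ref{lem-fourier}, with constants
$A_1,\dots,A_p$. Given the starting points, let $m_i$ be the moment function of
the $i$-th motion with kernel $\kappa_i$ and time $b_i$. By independence,
H\"older's inequality and Lemma~\ref{lem-fourier},
\begin{equation}\label{multi}
\begin{aligned}
\E\Big[\Big(\int f\prod_{i=1}^p\kappa_i\star\ell^{\ssup i}_{b_i}\Big)^k\Big]
&=\int_{B^k}\prod_{j=1}^kf(y_j)\prod_{i=1}^pm_i(y_1,\dots,y_k)\,\d y
\leq\|f\|_\infty^k\prod_{i=1}^p\|m_i\|_p\\
&\leq\e^{|b|}\,k!^p\,\big(C_0^p\|f\|_\infty A_1\cdots A_p\big)^k.
\end{aligned}
\end{equation}
The final bound does not depend on the starting points, so it holds for every
starting distribution.

\smallskip
\noindent\textbf{Step 2: Two smoothing parameters.}
Let $0<\eps'<\eps$. We have $|\widehat\varphi_\eps|\leq1$ and
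$|\widehat\varphi_\eps(\xi)-1|\leq\min\{2,\eps|\xi|\}\leq2(\eps|\xi|)^\theta$.
So $\varphi_\eps$ and $\varphi_{\eps'}$ satisfy the hypothesis of
Lemma~\ref{lem-fourier} with $A=1$, and $\varphi_{\eps'}-\varphi_\eps$ satisfies
it with $A=4\eps^\theta$. Replace $\varphi_\eps$ by $\varphi_{\eps'}$ in one
factor at a time. This writes $\langle\ell_{\eps',b}-\ell_{\eps,b},f\rangle$ as a
sum of $p$ integrals of the kind in \eqref{multi}, each with
$A_1\cdots A_p=4\eps^\theta$. As $k$ is even, Minkowski's inequality gives
\begin{equation}\label{cauchy}
\E\big[|\langle\ell_{\eps',b}-\ell_{\eps,b},f\rangle|^k\big]
\leq\e^{|b|}\,k!^p\,\big(4pC_0^p\|f\|_\infty\eps^\theta\big)^k.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The limit $\eps'\downarrow0$.}
In $\langle\ell_{\eps',b},f\rangle=\int_{Q_b}\d s\int\d y\,f(y)
\prod_i\varphi_{\eps'}(y-W^{\ssup i}_{s_i})$, substitute
$y=W^{\ssup1}_{s_1}+\eps'u_1$. Then apply \eqref{occ} and substitute
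$z=\eps'(u_i-u_1)_{i=2,\dots,p}$. The result is
\[
\langle\ell_{\eps',b},f\rangle=\int\prod_{i=1}^p\varphi(u_i)\,\d u_i
\int_{Q_b}f\big(W^{\ssup1}_{s_1}+\eps'u_1\big)\,
\alpha\big(\eps'(u_i-u_1)_{i=2,\dots,p},\d s\big).
\]
On $\{b_1<\tau_1\}$ the path $W^{\ssup1}_{[0,b_1]}$ is a compact subset of $B$.
Hence $f(W^{\ssup1}_{s_1}+\eps'u_1)\to f(W^{\ssup1}_{s_1})$ uniformly in
$s_1\leq b_1$ and $|u_1|\leq1$. By the weak continuity of $\alpha$, it follows
that $\langle\ell_{\eps',b},f\rangle\to\langle\ell_b,f\rangle$
$\P^{\ssup b}$-almost everywhere. Since $\P^{\ssup b}\leq\P$, Fatou's lemma and
\eqref{cauchy} prove the proposition with $C=4pC_0^p$.
\end{proof}

\begin{thebibliography}{GHR84}

\bibitem[Ch10]{Ch10} X.~Chen,
\emph{Random Walk Intersections: Large Deviations and Related Topics},
Math. Surveys Monogr. 157, Amer. Math. Soc., 2010.

\bibitem[CR05]{CR05} X.~Chen and J.~Rosen,
Exponential asymptotics for intersection local times of stable processes and
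random walks, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005),
901--928.

\bibitem[DZ98]{DZ98} A.~Dembo and O.~Zeitouni,
\emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem[DV75]{DV75} M.~D.~Donsker and S.~R.~S.~Varadhan,
Asymptotic evaluation of certain Markov process expectations for large time, I,
\emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 1--47.

\bibitem[FOT11]{FOT11} M.~Fukushima, Y.~Oshima and M.~Takeda,
\emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem[G77]{G77} J.~G\"artner,
On large deviations from the invariant measure,
\emph{Theory Probab. Appl.} \textbf{22} (1977), 24--39.

\bibitem[GHR84]{GHR84} D.~Geman, J.~Horowitz and J.~Rosen,
A local time analysis of intersections of Brownian paths in the plane,
\emph{Ann. Probab.} \textbf{12} (1984), 86--107.

\bibitem[KM02]{KM02} W.~K\"onig and P.~M\"orters,
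Brownian intersection local times: upper tail asymptotics and thick points,
\emph{Ann. Probab.} \textbf{30} (2002), 1605--1656.

\bibitem[KM13]{KM13} W.~K\"onig and C.~Mukherjee,
Large deviations for Brownian intersection measures,
\emph{Comm. Pure Appl. Math.} \textbf{66} (2013), 263--306.
Numbering and wording refer to arXiv:1105.1063, version of May 2011.

\bibitem[Mo18]{Mo18} T.~Mori,
Large deviations for intersection measures of some Markov processes,
arXiv:1805.07945 (2018).

\bibitem[Mo23]{Mo23} T.~Mori,
Large deviation principle for the intersection measure of Brownian motions on
unbounded domains, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{59}
(2023), 345--363; arXiv:2005.09219.

\bibitem[Mu17]{Mu17} C.~Mukherjee,
Gibbs measures on mutually interacting Brownian paths under singularities,
\emph{Comm. Pure Appl. Math.} \textbf{70} (2017), 2366--2404.

\bibitem[P26]{P26} J.~Park,
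Asymptotics of Brownian occupation measures with unusually large intersections,
arXiv:2604.08127 (2026).

\bibitem[R83]{R83} J.~Rosen,
A local time approach to the self-intersections of Brownian paths in space,
\emph{Comm. Math. Phys.} \textbf{88} (1983), 327--338.

\bibitem[T11]{T11} M.~Takeda,
A large deviation principle for symmetric Markov processes with Feynman--Kac
functional, \emph{J. Theoret. Probab.} \textbf{24} (2011), 1097--1129.

\end{thebibliography}

\end{document}
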